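\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,framed}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dtv}{\operatorname{d}_{\rm TV}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Poi}{\operatorname{Poi}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\problem}{\textbf{Identity-Up-To-Grid-Binning}}
\newcommand{\yes}{\textsf{yes}}
\newcommand{\no}{\textsf{no}}

\title{Testing Data Binnings in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

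\begin{document}
\maketitle

\begin{abstract}
Given samples from an unknown distribution $\p$ over $[n]^d$ and a reference distribution $\q$ over $[k]^d$, can each of the $d$ attributes be cut into $k$ intervals so that the binned version of $\p$ equals $\q$? Canonne and Wimmer showed that for $d=1$ testing this property takes $k^{1-o(1)}$ samples, and asked about the hypergrid.

We determine the exponent in every dimension. At constant distance, the sample complexity is $\tilde\Theta(k^{4/3})$ for $d=2$, $\tilde\Theta(k^{5/3})$ for $d=3$, and $\Theta(k^{d/2})$ for $d\ge4$. Thus unknown bins are polynomially more expensive than known ones below dimension four, and cost only a constant factor from there on. In dimension three we also find a gap between statistics and computation: under the standard hardness assumption for noisy $3$-XOR, polynomial-time testers need $k^{12/7-o(1)}$ samples.
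\end{abstract}

\section{Introduction}

Identity testing asks whether samples from an unknown distribution $\p$ are consistent with a model $\q$. If both live on the same domain of size $K$, then $\Theta(\sqrt K/\eps^2)$ samples are necessary and sufficient to tell $\p=\q$ from $\dtv(\p,\q)>\eps$~\cite{Paninski,VV17}. Often, however, the model is stated in coarse categories, the data are recorded on a finer scale, and the cut points that translate one into the other are unknown.

Following a question of Canonne~\cite{Open96}, Canonne and Wimmer~\cite{CW20} studied this situation for a single ordered attribute with $k$ categories. They gave a tester using $O(k/\eps^2)$ samples, and proved a lower bound of $k^{1-o(1)}$ on a domain whose size comes from Ramsey theory. In one dimension, then, not knowing the bins squares the cost. They ended by asking for the analogue on other partially ordered domains, such as the hypergrid. We answer this for the usual way of binning multivariate data, in which each attribute is discretized separately.

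\begin{framed}
\noindent$\problem_d(n,\q,k,\eps)$: The input is a distribution $\q$ over $[k]^d$, a parameter $\eps$, and i.i.d.\ samples from an unknown $\p$ over $[n]^d$. Accept if there are nondecreasing maps $f_1,\dots,f_d\colon[n]\to[k]$ such that $(f_1(x_1),\dots,f_d(x_d))\sim\q$ when $x\sim\p$. Reject if $\p$ is more than $\eps$-far in total variation from every distribution for which such maps exist.
\end{framed}

The cells of such a binning are boxes, which are the intervals of the hypergrid order, and $d=1$ is the problem of~\cite{CW20}. If $n=k$ and $\q$ is uniform, only the identity maps can work. The problem therefore contains uniformity testing on $k^d$ elements and needs $\Omega(k^{d/2}/\eps^2)$ samples~\cite{Paninski}. In the other direction, learning the masses of all cells, as in~\cite{CW20}, takes about $k^d$ samples. Running a high-confidence identity tester~\cite{DGPP18} on each of the $e^{\tilde O(k)}$ essentially different binnings suggests about $k^{(d+1)/2}$. For $d=2,3$, none of these exponents is the right one.

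Chi-square tests with data-dependent cells are classical~\cite{Moore,Pollard}, but that theory keeps the number of cells fixed as the sample grows. Among sublinear results on ordered multivariate domains, the closest concern identity testing of histograms~\cite{DKP19} and closeness testing over unions of boxes~\cite{DKL24}. There the two distributions share a domain, so nothing has to be aligned.

\subsection{Our results and techniques}

The dimension $d$ is fixed throughout, and constants may depend on it. Testers must be correct with probability $2/3$.

\begin{theorem}\label{thm:upper}
For all $n$, $k$, $\q$ and $\eps\in(0,1]$, $\problem_d(n,\q,k,\eps)$ can be solved with
\[
O\!\left(\frac{k^{d/2}+k^{(d+2)/3}\log^2(2k/\eps)}{\eps^2}\right)
\]
samples. It can also be solved in time polynomial in $n$, $k$ and $1/\eps$ with $O(k^{d/2}/\eps^2+k^2/\eps^4)$ samples.
\end{theorem}

For $d\ge4$, the first bound matches the cost of uniformity testing in both $k$ and $\eps$, up to the logarithmic factor. For $d=2,3$ its second term dominates. Our main lower bound shows that this term is needed, even for a uniform reference and a domain of polynomial size.

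\begin{theorem}\label{thm:lower}
Let $d\in\{2,3\}$, let $\q$ be uniform on $[k]^d$, let $n\ge k^2$, and let $\eps_0=2^{-21}$. Every tester for $\problem_d(n,\q,k,\eps_0)$ needs $\Omega\big(k^{(d+2)/3}/\log^{1/3}k\big)$ samples.
\end{theorem}

Together with~\cite{CW20}, this gives the following worst-case sample complexities at small constant distance.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|cccc}
& $d=1$ & $d=2$ & $d=3$ & $d\ge4$\\\hline
known bins & $\Theta(k^{1/2})$ & $\Theta(k)$ & $\Theta(k^{3/2})$ & $\Theta(k^{d/2})$\\
unknown bins & $k^{1-o(1)}$~\cite{CW20} & $\tilde\Theta(k^{4/3})$ & $\tilde\Theta(k^{5/3})$ & $\Theta(k^{d/2})$
\end{tabular}
\end{center}
It also answers, for $d\ge2$, the question of~\cite{CW20} whether tolerance makes the problem harder. It does, by a polynomial factor, since the tolerant version needs $\Omega(k^d/\log k)$ samples already for $n=k$~\cite{VV11}.

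The last column of the table is achieved in polynomial time. Our optimal testers for $d=2,3$ search an exponentially long list, and for $d=3$ there is evidence that no efficient tester can match them.

\begin{theorem}\label{thm:comp}
Assume that noisy $3$-XOR is hard (Hypothesis~\ref{hyp:xor}), and let $\alpha>0$. For uniform $\q$, no polynomial-time tester solves $\problem_3(k^2,\q,k,\eps_0)$ with $k^{12/7-\alpha}$ samples for all large $k$.
\end{theorem}
\noindent Since $12/7>5/3$, computation is a real obstacle here, although the whole domain has polynomial size.

\paragraph{Our techniques.}
Both sides of the bound come from one count. With $s$ samples, the error of the empirical quantiles along an axis behaves like a random walk, which drifts by one bin over a stretch of about $s/k$ bins. So each axis has about $k^2/s$ independent unknown offsets. The evidence about these offsets comes from pairs of samples that land close together, and there are about $s^2/k^d$ such pairs. The two quantities balance at $s=k^{(d+2)/3}$. When $d\ge4$, the $k^{d/2}$ samples that we need in any case leave no unknown offsets.

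Our tester first learns a binning in a weighted $\chi^2$ sense and then verifies it, following the scheme of Acharya, Daskalakis and Kamath~\cite{ADK15}. The weights play the role of flattening~\cite{DK16}, and also absorb the mass that a slightly misplaced cut moves out of a heavy cell. To learn, we use the random-walk structure to list $e^{\tilde O(k^2/(s\eps^4))}$ candidates, and we minimize a collision statistic over the list. Chaining~\cite{Dudley} gives the $1/\eps^2$ dependence.

For the lower bounds, we hide one bit in each stretch of each axis: whether its cuts are shifted by half a bin. We then add small checkerboard perturbations with random signs, of a kind familiar from~\cite{Paninski,DKL24}. They are placed so as to cancel in every cell when the $d$ relevant bits have a prescribed parity. A binning thus becomes an assignment for a dense system of XOR equations, and a nearby pair of samples reveals one noisy equation. Satisfiable and random systems look alike until one has seen about as many equations as variables, which gives Theorem~\ref{thm:lower}. For $3$-XOR, efficient algorithms are believed to need many more equations, which gives Theorem~\ref{thm:comp}. Random constraint satisfaction problems were used earlier to bound the sample complexity of efficient learners~\cite{DLS13,BM16}.

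\subsection{Future directions}

For $d=2,3$, we have determined the dependence on $k$ only up to logarithmic factors, and we have no lower bound matching the $1/\eps^2$ in the second term of Theorem~\ref{thm:upper}. The cost of polynomial-time testing also remains open. Its exponent lies between $4/3$ and $2$ for $d=2$, and conditionally between $12/7$ and $2$ for $d=3$. Finally, we do not treat partitions into boxes that do not form a grid, which is the natural version of the question on the Boolean hypercube.

\section{Preliminaries}

Logarithms are natural, and $K=k^d$. A \emph{box} is a product of intervals. A \emph{binning} $f=(f_1,\dots,f_d)$ is described by thresholds $0=t^f_{i,0}\le\dots\le t^f_{i,k}=n$, where $f_i^{-1}(a)=(t^f_{i,a-1},t^f_{i,a}]$ is the $a$-th \emph{bin} of axis $i$. For $c\in[k]^d$, the box $f^{-1}(c)$ is a \emph{cell}, and we write $P_c(f)=\p(f^{-1}(c))$ and $q_c=\q(c)$. The image of $\p$ under $f$ is $f(\p)$, and
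\[
\cP_\q=\{\p : f(\p)=\q\text{ for some binning }f\}.
\]
A binning is \emph{admissible} if $f^{-1}(c)\neq\emptyset$ whenever $q_c>0$. Equivalently, every bin of positive $\q$-marginal is nonempty. If there is no admissible binning then $\cP_\q$ is empty and the tester rejects, so we assume there is one.

\begin{fact}\label{fact:dist}
$\dtv(\p,\cP_\q)=\min_f\dtv(f(\p),\q)$, where $f$ ranges over admissible binnings.
\end{fact}
\begin{proof}
If $f(\p')=\q$, then $f$ is admissible and $\dtv(\p,\p')\ge\dtv(f(\p),\q)$. Conversely, let $f$ be admissible. Add or remove mass inside each cell $f^{-1}(c)$ until it has mass $q_c$. The result is in $\cP_\q$, at distance $\dtv(f(\p),\q)$ from $\p$.
\end{proof}

For a measure $\nu$ on $[n]^d$, let $\nu_i(t)=\nu(\{x:x_i\le t\})$, and let $Q_{i,a}=\q(\{c:c_i\le a\})$. We compare binnings by
\[
\dist_\nu(f,g)=\max_{i,a}\big|\nu_i(t^f_{i,a})-\nu_i(t^g_{i,a})\big|.
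\]
If $f(x)\ne g(x)$, then some $x_i$ lies between $t^f_{i,a}$ and $t^g_{i,a}$ for some $a$. Hence
\begin{equation}\label{eq:misplaced}
\p(\{x:f(x)\ne g(x)\})\le dk\,\dist_\p(f,g).
\end{equation}

A \emph{Poisson sample of rate $s$} consists of $\Poi(s)$ independent draws from $\p$. We view it as a counting measure $X$, so the counts $X(x)\sim\Poi(s\p(x))$ are independent, and we put $\bar X=X-s\p$. As usual, Poisson samples and samples of fixed size are interchangeable up to a constant factor in size and an arbitrarily small constant in the error probability. We use Bernstein's inequality in the following form~\cite{RB03}.

\begin{fact}\label{fact:bernstein}
If $|\phi|\le B$ and $V=s\sum_x\p(x)\phi(x)^2$, then for all $u>0$,
\[
\Pr\Big[\big|\textstyle\sum_x\phi(x)\bar X(x)\big|>\sqrt{2Vu}+Bu\Big]\le2e^{-u}.
\]
\end{fact}

Call $X$ \emph{$\ell$-regular} if $|\bar X(R)|\le\sqrt{\ell s\p(R)}+\ell$ for every box $R$. This implies
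\begin{equation}\label{eq:inverse}
s\p(R)\le2X(R)+3\ell\qquad\text{for every box }R.
\end{equation}

\begin{fact}\label{fact:regular}
There is a constant $C_d\ge1$ such that, if $s\ge2$ and $\ell\ge C_d\log s$, then $X$ is $\ell$-regular with probability at least $0.99$.
\end{fact}
\begin{proof}
Cut axis $i$ at its ends, and just before and just after each point where $\p_i$ passes a multiple of $1/s$. These cuts define $s^{O(d)}$ boxes, possibly empty. Every box is sandwiched between two of them whose masses differ by at most $2d/s$. Apply Fact~\ref{fact:bernstein} to their indicators with $u=O(d\log s)$, and take a union bound.
\end{proof}

\section{Algorithms}

This section proves Theorem~\ref{thm:upper}. Both testers choose an admissible binning and then verify it on fresh samples. Verification alone guarantees soundness, so the way the binning is chosen has to be analyzed only when $\p\in\cP_\q$.

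\subsection{Verifying a binning}

Set
\[
\kappa=\frac1{4(1+3^d)},\qquad\gamma=\frac{\kappa}{16d},\qquad\delta=\frac{\gamma\eps^2}{k}.
\]
Associate with bin $a$ of axis $i$ the interval $J_{i,a}=[Q_{i,a-1},Q_{i,a}]$, and call the bin \emph{heavy} if this interval is longer than $\delta$. Let $H$ be the set of $c\in[k]^d$ all of whose $d$ bins are heavy. Then $\q([k]^d\setminus H)\le dk\delta$. Write $c'\sim c$ if, for every $i$, the intervals $J_{i,c_i}$ and $J_{i,c'_i}$ are at distance at most $\delta$. For $c\in H$ define the weight $w_c$, and for a binning $f$ define its error $\chi(f)$, by
\[
w_c=\frac1K+\sum_{c'\sim c}q_{c'},\qquad\chi(f)=\sum_{c\in H}\frac{(P_c(f)-q_c)^2}{w_c}.
\]
Note that $w_c\ge\max(q_c,1/K)$. Any bin is within distance $\delta$ of at most three heavy bins: itself, and one on each side. Therefore $\sum_{c\in H}w_c\le1+3^d$.

\begin{lemma}\label{lem:chi}
\textup{(i)} If $\dtv(\p,\cP_\q)>\eps$, then $\chi(f)\ge\kappa\eps^2$ for every admissible $f$.

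\noindent\textup{(ii)} If $f^*(\p)=\q$ and $\dist_\p(f,f^*)\le\delta$, then $\chi(f)\le2d\gamma\eps^2$.
\end{lemma}
\begin{proof}
For (i), Fact~\ref{fact:dist} and the Cauchy--Schwarz inequality give
\[
\eps<\sum_c(q_c-P_c(f))_+\le dk\delta+\sqrt{(1+3^d)\chi(f)},
\]
and $dk\delta\le\eps/2$.

For (ii), suppose $f(x)=c$ and $f^*(x)=c'$. For each $i$, the number $\p_i(x_i)$ lies in $J_{i,c'_i}$ and within $\delta$ of $J_{i,c_i}$. So $c'\sim c$, and it follows that $P_c(f)\le w_c$ for $c\in H$. Hence $|P_c(f)-q_c|\le w_c$, and by~\eqref{eq:misplaced},
\[
\chi(f)\le\sum_c|P_c(f)-q_c|\le2dk\delta=2d\gamma\eps^2.\qedhere
\]
\end{proof}

Let $X,Y$ be independent Poisson samples of rate $s$. Write $X_c(f)=X(f^{-1}(c))$, and similarly for $Y$, $\bar X$ and $\bar Y$. Our statistic is
\[
Z(f)=\sum_{c\in H}\frac{(X_c(f)-sq_c)(Y_c(f)-sq_c)}{w_c},\qquad\E Z(f)=s^2\chi(f).
\]

\begin{lemma}\label{lem:verify}
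Given $f$, one can distinguish $\chi(f)\le\kappa\eps^2/4$ from $\chi(f)\ge\kappa\eps^2$ with probability $0.9$, in polynomial time, using $O(\sqrt K/\eps^2)$ samples.
\end{lemma}
\begin{proof}
Accept if $Z(f)\le s^2\kappa\eps^2/2$. Drop $f$ from the notation and put $r_c=(P_c-q_c)^2/w_c$. Then $P_c/w_c\le1+\sqrt{Kr_c}$, so
\[
\operatorname{Var}Z=\sum_{c\in H}\frac{s^2P_c^2+2s^3P_c(P_c-q_c)^2}{w_c^2}\le2s^2K(1+\chi)+2s^3\big(\chi+\sqrt K\chi^{3/2}\big).
\]
If $s$ is a large enough multiple of $\sqrt K/\eps^2$, Chebyshev's inequality gives $|Z-s^2\chi|\le\frac\kappa4s^2\max(\chi,\eps^2)$ with probability $0.9$. The answer is then correct in both cases.
\end{proof}

By Lemmas~\ref{lem:chi}(i) and~\ref{lem:verify}, it remains to solve the following task: \emph{given that $f^*(\p)=\q$ for some $f^*$, find an admissible $f$ with $\chi(f)\le4d\gamma\eps^2=\kappa\eps^2/4$.} If the search produces no admissible binning, the tester rejects.

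\paragraph{The polynomial-time tester.}
Let $\hat\p$ be the empirical distribution of $O(1/\delta^2)=O(k^2/\eps^4)$ samples. By the Dvoretzky--Kiefer--Wolfowitz inequality, with probability $0.9$ we have $|\hat\p_i(t)-\p_i(t)|\le\delta/2$ for all $i$ and $t$.

On axis $i$, for $a=1,\dots,k-1$, let $t_{i,a}$ be the least $t\ge t_{i,a-1}$ such that $\hat\p_i(t)\ge Q_{i,a}-\delta/2$ and, if $Q_{i,a}>Q_{i,a-1}$, also $t>t_{i,a-1}$. Put $t_{i,k}=n$. By induction, $t_{i,a}$ exists and is at most $t^{f^*}_{i,a}$. So the resulting binning $f$ is admissible, and $Q_{i,a}-\delta\le\p_i(t_{i,a})\le Q_{i,a}$. Lemma~\ref{lem:chi}(ii) now applies, which proves the second half of Theorem~\ref{thm:upper}.

\subsection{A short list of candidates}

For the first half, set
\[
\ell=C_0\log(2k/\eps),\qquad s=\big\lceil C_1k^{(d+2)/3}\ell^2/\eps^2\big\rceil,\qquad M=s+\ell K.
\]
The constants hidden by $O(\cdot)$ below depend on neither $C_0$ nor $C_1$. We take $C_1$ large, and then $C_0$ large enough that $\ell\ge\max(20,C_d\log s)$. The algorithm draws three independent Poisson samples $S,X,Y$ of rate $s$, puts $\hat\p=S/s$, and proceeds as follows.
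\begin{enumerate}
\item Let $\cC$ be the set of admissible $f$ such that $|S(f^{-1}(B))-s\q(B)|\le\sqrt{\ell s\q(B)}+\ell$ for every box $B\subseteq[k]^d$.
\item Using Lemma~\ref{lem:entropy} below, partition $\cC$ into parts of $\dist_{\hat\p}$-diameter at most $\theta_0=\delta/3$. Let $\cN$ contain one binning from each part.
\item Return the $\hat f\in\cN$ that minimizes $Z(\hat f)$.
\end{enumerate}
Since $k^{(d+2)/3}\ge k$, we have $\theta_0\ge8\ell/s$.

\begin{lemma}\label{lem:entropy}
The $\dist_{\hat\p}$-diameter of $\cC$ is at most $4\sqrt{\ell/s}$. For $8\ell/s\le\theta\le8\sqrt{\ell/s}$, there is a partition $\Pi$ of $\cC$ into parts of diameter at most $\theta$ with
\[
\log|\Pi|\le128\,d\,\ell\,\min\big(k,\ \ell/(s\theta^2)\big).
\]
\end{lemma}
\begin{proof}
Fix an axis $i$, and for $f\in\cC$ let $v_a=\hat\p_i(t^f_{i,a})-Q_{i,a}$. Applying the definition of $\cC$ to slabs gives
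\[
|v_a-v_{a'}|\le\sqrt{\ell\,|Q_{i,a}-Q_{i,a'}|/s}+\ell/s.
\]
As $v_0=0$, we get $|v_a|\le2\sqrt{\ell/s}$, which proves the first claim.

Let $\rho=s\theta^2/(64\ell)\le1$. For each interval $[j\rho,(j+1)\rho)$ containing some $Q_{i,a}$, choose one such $a$ as an anchor. There are at most $\min(k+1,2/\rho)$ anchors, and every $v_a$ is within $\theta/4$ of the value at its anchor. Classify $f$ by the integers $\lfloor2v_a/\theta\rfloor$ at the anchors of all axes. Each of these integers takes at most $s\le e^\ell$ values. Two binnings in the same class are at distance at most $\theta/2+2\cdot\theta/4=\theta$.
\end{proof}

If $\theta_0\ge4\sqrt{\ell/s}$, Step 2 uses a single part.

From now on assume $f^*(\p)=\q$, and condition on an $\ell$-regular $S$. Then $f^*\in\cC$. Applying~\eqref{eq:inverse} to the slabs between corresponding thresholds gives
\begin{equation}\label{eq:metrics}
\dist_\p(f,g)\le2\dist_{\hat\p}(f,g)+3\ell/s.
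\end{equation}
So the member $f^\circ$ of $\cN$ in the part of $f^*$ has $\dist_\p(f^\circ,f^*)\le\delta$. By Lemma~\ref{lem:chi}(ii),
\begin{equation}\label{eq:good}
\chi(f^\circ)\le2d\gamma\eps^2.
\end{equation}
Applying~\eqref{eq:inverse} to a cell of $f\in\cC$ gives $sP_c(f)\le3sq_c+6\ell$, and hence
\begin{equation}\label{eq:cell}
P_c(f)/w_c\le6M/s\qquad(f\in\cC,\ c\in H).
\end{equation}

\subsection{Selecting a candidate}

If $\theta_0\ge4\sqrt{\ell/s}$, then $\cN=\{f^\circ\}$ and we are done, so assume otherwise. Decompose $Z(f)=s^2\chi(f)+\Lambda(f)+W(f)$, where
\[
\Lambda(f)=s\sum_{c\in H}\frac{P_c(f)-q_c}{w_c}\big(\bar X_c(f)+\bar Y_c(f)\big),\qquad W(f)=\sum_{c\in H}\frac{\bar X_c(f)\bar Y_c(f)}{w_c}.
\]
The key estimate says that $W$ changes little between binnings that place most of the mass in the same way.

\begin{lemma}\label{lem:link}
Let $f,g\in\cC$ satisfy $\p(\{x:f(x)\ne g(x)\})\le\eta$, let $\bar\chi=\max(\chi(f),\chi(g))$, and let $u>0$. Outside an event of probability $8e^{-u}$, if $X$ and $Y$ are $\ell$-regular then
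\[
|W(f)-W(g)|=O\Big(s\sqrt{\ell K(\eta+\bar\chi)u}+Mu\Big).
\]
\end{lemma}
\begin{proof}
We have
\[
W(f)-W(g)=\sum_{c\in H}\frac{(\bar X_c(f)-\bar X_c(g))\bar Y_c(f)}{w_c}+\sum_{c\in H}\frac{\bar X_c(g)(\bar Y_c(f)-\bar Y_c(g))}{w_c}.
\]
By symmetry it is enough to bound the first sum outside an event of probability $4e^{-u}$. Put $y_c=\bar Y_c(f)/w_c$ for $c\in H$, and $y_c=0$ otherwise. The first sum equals $\sum_x\phi(x)\bar X(x)$ for $\phi(x)=y_{f(x)}-y_{g(x)}$. We will apply Fact~\ref{fact:bernstein} conditionally on $Y$, so we bound the range and variance of $\phi$ when $Y$ is regular.

\emph{Range.} By regularity and~\eqref{eq:cell}, $|y_c|\le\sqrt{6\ell KM}+\ell K\le4M$. So $|\phi|\le8M$.

\emph{Variance.} The function $\phi$ vanishes outside $E=\{x:f(x)\ne g(x)\}$. Let
\[
m_c=\p(E\cap f^{-1}(c))+\p(E\cap g^{-1}(c)),\qquad T_c=P_c(f)+P_c(g).
\]
Then $\sum_cm_c\le2\eta$, $m_c\le T_c$, and $V\le2s\sum_cm_cy_c^2$. Next,
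\[
\bar Y_c(f)^2\le4\ell\big(sP_c(f)+Y_c(f)\big).
\]
Indeed, if $sP_c(f)\ge\ell$ then $|\bar Y_c(f)|\le2\sqrt{\ell sP_c(f)}$. Otherwise $|\bar Y_c(f)|$ is at most both $2\ell$ and $sP_c(f)+Y_c(f)$.

Let $A=\sum_{c\in H}m_cP_c(f)/w_c^2$, so that $A\le K\sum_{c\in H}m_cT_c/w_c$. The cells with $T_c\le4w_c$ contribute at most $8\eta$ to the last sum. Every other cell has $T_c\le2(T_c-2q_c)$, so together they contribute at most $4\sum_{c\in H}(T_c-2q_c)^2/w_c\le16\bar\chi$. Thus
\[
A\le16K(\eta+\bar\chi).
\]
The sum $\sum_{c\in H}m_cY_c(f)/w_c^2$ has mean $sA$, and by~\eqref{eq:cell} its coefficients lie in $[0,12KM/s]$. By Fact~\ref{fact:bernstein}, it is at most $2sA+18KMu/s$ outside an event of probability $2e^{-u}$. In that case
\[
V\le8\ell s\,(3sA+18KMu/s)=O\big(\ell s^2K(\eta+\bar\chi)+M^2u\big).
\]
Fact~\ref{fact:bernstein}, applied to $X$, finishes the proof.
\end{proof}

We now chain. Let $\theta_j=2^j\theta_0$, and let $J\ge1$ be least with $\theta_J\ge4\sqrt{\ell/s}$. Then $J\le\log s\le\ell$. Let $\Pi_0$ be the partition of Step 2, let $\Pi_j$ be given by Lemma~\ref{lem:entropy} at scale $\theta_j$ for $0<j<J$, and let $\Pi_J=\{\cC\}$.

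For $f\in\cN$, let $\pi_j(f)$ be the member of $\cN$ of \emph{smallest error $\chi$} in the $\Pi_j$-part of $f$, with ties broken by a fixed order. Then $\pi_0(f)=f$, the root $f_0=\pi_J(f)$ does not depend on $f$, and $\chi(\pi_j(f))\le\chi(f)$ for all $j$. Put
\[
u_j=2048\,d\,\ell\,\min\big(k,\ \ell/(s\theta_j^2)\big),\qquad\eta_j=5dk\theta_j\qquad(0\le j\le J).
\]
We have $u_j\ge32\ell$ and $|\cN|\le e^{u_0/2}$, and there are at most $e^{u_j/2}$ distinct pairs $(\pi_{j-1}(f),\pi_j(f))$. By~\eqref{eq:misplaced} and~\eqref{eq:metrics}, the two binnings of such a pair disagree on mass at most $\eta_j$.

Apply Lemma~\ref{lem:link} to every such pair, with $u=u_j$. Also apply Fact~\ref{fact:bernstein}, with $u=u_0$, to the two halves of each $\Lambda(f)/s$. By~\eqref{eq:cell}, these have range at most $6M/s$ and variance at most $6M\chi(f)$. The total failure probability is at most $12\ell e^{-16\ell}$, plus $0.02$ for the regularity of $X$ and $Y$. When nothing fails, summing along the chain shows that for all $f\in\cN$,
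\begin{equation}\label{eq:chain}
|\Lambda(f)|+|W(f)-W(f_0)|=O\Big(s\sqrt{\ell^3K\max_j\eta_ju_j}+s\sqrt{(\ell^3K+M)u_0\,\chi(f)}+\ell Mu_0\Big).
\end{equation}
Since $\theta_j\ge\theta_0=\gamma\eps^2/(3k)$,
\[
u_0=O(k\ell),\qquad u_0=O\Big(\frac{k^2\ell^2}{s\eps^4}\Big),\qquad\eta_ju_j=O\Big(\frac{k^2\ell^2}{s\eps^2}\Big).
\]
Our choice of $s$ gives $s\ge C_1k\ell^2/\eps^2$ and $s^3\ge C_1Kk^2\ell^6/\eps^6$. Therefore
\[
\ell^3K\eta_ju_j=O(s^2\eps^4/C_1),\qquad\ell^3Ku_0+\ell Mu_0=O(s^2\eps^2/C_1).
\]
So the right side of~\eqref{eq:chain} is $O\big(s^2(\eps^2+\eps\sqrt{\chi(f)})/\sqrt{C_1}\big)$. For $C_1$ large, this yields
\[
\big|Z(f)-W(f_0)-s^2\chi(f)\big|\le\tfrac14s^2\big(\chi(f)+\gamma\eps^2\big)\qquad\text{for all }f\in\cN.
\]
The term $W(f_0)$ is the same for all candidates. Hence $Z(\hat f)\le Z(f^\circ)$ and~\eqref{eq:good} imply
\[
\chi(\hat f)\le\tfrac53\chi(f^\circ)+\tfrac23\gamma\eps^2\le4d\gamma\eps^2,
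\]
as required. Including the regularity of $S$ and the verification step, the error probability is below $0.15$. This proves Theorem~\ref{thm:upper}.\qed

\section{Lower Bounds}

Theorems~\ref{thm:lower} and~\ref{thm:comp} rest on one construction, which we analyze in three steps.
\begin{enumerate}
\item We encode a system of XOR equations in a distribution. Satisfiable systems give members of $\cP_\q$, and random systems give distributions far from it (Lemmas~\ref{lem:yes} and~\ref{lem:no}).
\item We show that the masses along the axes do not leak the hidden assignment (Lemma~\ref{lem:fold}).
\item We show that what remains of the sample reveals only a few equations.
\end{enumerate}
Throughout, $d\in\{2,3\}$, $\q$ is uniform, $k\to\infty$, and the sampling rate satisfies $k^{5/4}\le s\le k^{7/4}$. Set
\[
b=2\lceil s/k\rceil,\qquad L=b\lceil3\log k\rceil,
\]
and let $D$ be any integer such that $N=LD$ lies in $[k/8,k/4]$. Note that $D\to\infty$.

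\subsection{From XOR equations to distributions}

\paragraph{The axes.}
We call the elements of an axis \emph{rows}, and give axis $i$ a distribution $\omega_i$. It starts with $D$ \emph{segments}. These are followed by $k-4N$ rows of mass $1/k$, and then by rows of mass zero. From left to right, a segment consists of:
\begin{itemize}
\item $Lb$ \emph{thin} rows;
\item $L$ \emph{patches}, each made of six \emph{wide} rows of mass $1/(2k)$;
\item another $Lb$ thin rows.
\end{itemize}
The $r$-th thin row on the left is paired with the $r$-th thin row on the right, and the pair has a bit $\beta_r$. The left row has mass $\beta_r/(kb)$ and the right row has mass $(1-\beta_r)/(kb)$. So each segment has mass $4L/k$, and fewer than $k^2$ rows precede the final rows of mass zero.

Segment $j$ of axis $i$ has a \emph{phase} $\sigma_{i,j}\in\{0,1\}$, and the phases are independent and uniform. Given the phases, the bits of each segment are drawn independently of the other segments, uniformly subject to
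\[
\textstyle\sum_r\beta_r\equiv\sigma_{i,j}\,b/2\pmod b.
\]
The patches of the segment therefore begin at cumulative mass $\sigma_{i,j}/(2k)$ modulo $1/k$. It follows that the cumulative mass hits every multiple of $1/k$ exactly, so there is a binning $f^\sigma$ that makes each $\omega_i$ uniform. Number the rows of a patch $1,\dots,6$. For $1\le r\le5$, the binning $f^\sigma$ cuts after row $r$ if and only if $r\equiv\sigma_{i,j}\pmod2$.

\paragraph{The perturbation.}
A \emph{tile} is a product of $d$ patches, one from each axis. For $e\in[D]^d$, \emph{block} $e$ is the set of $L^d$ tiles whose $i$-th patch lies in segment $e_i$ for each $i$. Every block has a \emph{label} $\lambda_e\in\{0,1\}$.

On a patch, define $h_0=\mathbf 1_{\{2\}}-\mathbf 1_{\{3\}}$ and $h_1=\mathbf 1_{\{3\}}-\mathbf 1_{\{4\}}$. Each tile of block $e$ independently draws a uniform sign $\xi$, and a vector $z\in\{0,1\}^d$ that is uniform subject to $\sum_iz_i\not\equiv\lambda_e\pmod2$. On this tile we put
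\[
g(x)=\frac\xi2\prod_{i=1}^dh_{z_i}(x_i),
\]
and outside the tiles $g=0$. The instance is
\[
\p(x)=(1+g(x))\prod_{i=1}^d\omega_i(x_i).
\]
Each $h_z$ sums to zero and $d\ge2$, so $\p$ is a distribution with marginals $\omega_1,\dots,\omega_d$.

In a \yes-instance, $\lambda_e\equiv\sum_i\sigma_{i,e_i}\pmod2$. In a \no-instance, the labels are independent uniform bits, independent of the phases.

\begin{lemma}\label{lem:yes}
Every \yes-instance belongs to $\cP_\q$.
\end{lemma}
\begin{proof}
Consider a tile of block $e$. Its vector $z$ has $z_i\ne\sigma_{i,e_i}$ for some $i$. Then $f^\sigma$ does not separate the two rows on which $h_{z_i}$ is supported, so the tile's perturbation sums to zero over every cell. Hence $f^\sigma(\p)=\q$.
\end{proof}

\begin{lemma}\label{lem:no}
With probability $1-o(1)$, a \no-instance satisfies $\dtv(\p,\cP_\q)>\eps_0$.
\end{lemma}
\begin{proof}
Let $\tau$ assign a bit to each of the $dN$ patches, so that every tile receives a vector in $\{0,1\}^d$. The tile is \emph{violated} if the sum of this vector differs from its block's label modulo $2$. It is \emph{split} if the vector equals the tile's $z$. We first show that, with probability $1-o(1)$, every $\tau$ splits at least $2^{-d-2}N^d$ tiles.

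There are $2^{dD}$ assignments that are constant on each segment. By Hoeffding's inequality, all of them violate at least a quarter of the tiles, except with probability $2^{dD}e^{-D^d/8}=o(1)$. The same then holds for every $\tau$. To see this, let each segment independently adopt the bit of one of its patches chosen at random; the expected fraction of violated tiles equals the fraction violated by $\tau$.

Given the labels, each violated tile is split independently with probability $2^{1-d}$. By a Chernoff bound, some $\tau$ splits fewer than $2^{-d-2}N^d$ tiles with probability at most $2^{dN}\exp(-2^{-d-4}N^d)=o(1)$.

Now let $f$ be any binning, and let $\Delta=\|f(\p)-\q\|_1$. Give a patch the bit $0$ if $B_0=\{3,4\}$ is a bin of $f$, and the bit $1$ if $B_1=\{2,3\}$ is a bin of $f$. Otherwise call the patch \emph{bad}, and give it the bit $0$.

Suppose a bin contains row $3$ of exactly $m\ge1$ bad patches. If $m=1$, the bin is that single row or it contains at least three wide rows. If $m\ge2$, it contains at least $6m-5$ wide rows. In either case its marginal mass differs from $1/k$ by at least $m/(2k)$. Marginalizing does not increase $\ell_1$ distance, so each axis has at most $2k\Delta$ bad patches.

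Consider a split tile with no bad patch. The box $B_{z_1}\times\dots\times B_{z_d}$ inside it is a cell of $f$. Since $h_z$ sums to $\pm1$ over $B_z$, this cell has mass $k^{-d}\pm\frac12(2k)^{-d}$. Different tiles give different cells, so
\[
\Delta\ge2^{-d-1}k^{-d}\big(2^{-d-2}N^d-2dk\Delta N^{d-1}\big)\ge2^{-5d-3}-\Delta,
\]
where we used $k/8\le N\le k/4$. By Fact~\ref{fact:dist}, $\dtv(\p,\cP_\q)\ge2^{-5d-5}>\eps_0$.
\end{proof}

\subsection{Hiding the phases}

Take a Poisson sample of rate $s$ from a random instance. To \emph{fold} it, replace each coordinate that is a thin row by the pair containing that row. Given $g$, the law of the folded sample does not depend on the bits $\beta$. The original sample is recovered from the folded one and the bits of the pairs that were hit. To \emph{unfold at random} is to do this with fresh independent uniform bits.

\begin{lemma}\label{lem:fold}
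For both \yes- and \no-instances, the law of the sample is within $o(1)$ in total variation of the law obtained by folding it and unfolding at random.
\end{lemma}
\begin{proof}
The pairs of a segment are missed independently, each with probability $e^{-s/(kb)}>0.6$. Since $Lb\ge k^{1/2}$, with probability $1-o(1)$ every segment has at least $Lb/2$ missed pairs. For $r\ge Lb/2$ and any residue $a$, Fourier inversion on $\mathbb Z_b$ gives
\[
\big|b\Pr[\Bin(r,\tfrac12)\equiv a\ (\mathrm{mod}\ b)]-1\big|\le b\cos(\pi/b)^r\le b\,e^{-2L/b}\le k^{-5}.
\]
Condition on the phases and on a folded sample with that many missed pairs. In a segment with $r$ missed pairs, the bits of the hit pairs have density
\[
\frac{\Pr[\Bin(r,\frac12)\equiv a']}{\Pr[\Bin(Lb,\frac12)\equiv a]}=1+O(k^{-5})
\]
with respect to the uniform distribution, for suitable residues $a,a'$. The $dD\le dk$ segments are conditionally independent, and the lemma follows.
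\end{proof}

The folded sample has a simple description. Its part outside the tiles has a fixed law and is independent of the rest. Each tile receives $\Poi(\mu)$ points, where $\mu=s(3/k)^d$, and these counts are independent of each other, of the phases and of the labels. Given the counts and the labels, the tiles are independent, and the law within a tile depends only on its count and on its block's label. Finally, \emph{a tile with a single point reveals nothing}: after averaging over $\xi$, that point is uniform in the tile.

\subsection{The information-theoretic bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $s=c\,(k^{d+2}/\log k)^{1/3}$ for a small constant $c>0$. Call a block \emph{active} if one of its tiles has at least two points. Blocks are active independently, with a common probability $\rho\le L^d\mu^2/2$. By the description above, the folded sample can be generated from the set of active blocks and their labels, by the same procedure in both cases.

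In a \no-instance, the labels of the active blocks are independent and uniform. The same is true in a \yes-instance, provided that the linear forms $\sum_i\sigma_{i,e_i}$ of the active blocks are linearly independent over $\mathbb F_2$.

View each active block $e$ as an edge $(e_1,e_2)$ of a bipartite multigraph on $D+D$ vertices. A linear dependency gives a nonempty subgraph with all degrees even, and hence a cycle, possibly of length two. The expected number of cycles of length $2j$ is at most $D^{2j}(D^{d-2}\rho)^{2j}=(\rho D^{d-1})^{2j}$. Moreover,
\[
\rho D^{d-1}\le LN^{d-1}\mu^2=O\Big(\frac{Ls^2}{k^{d+1}}\Big)=O\Big(\frac{s^3\log k}{k^{d+2}}\Big)\le0.1
\]
when $c$ is small. So a dependency exists with probability at most $\sum_{j\ge1}0.1^{2j}<0.02$.

By Lemma~\ref{lem:fold}, the laws of the sample in the two cases are within $0.02+o(1)$ of each other. The sample has at least $s/2$ points with probability $1-o(1)$. By Lemmas~\ref{lem:yes} and~\ref{lem:no}, a tester using $s/2$ samples would distinguish the two laws with advantage $1/3-o(1)$, a contradiction.
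\end{proof}

\subsection{The computational bound}

The last proof gave the tester the exact labels of the active blocks. In fact it sees them only through noise, which defeats Gaussian elimination.

An instance of \emph{noisy $3$-XOR} consists of $m$ independent uniform triples $e\in[D]^3$, each with a bit. In the \emph{planted} case the bit is $\sigma_{1,e_1}+\sigma_{2,e_2}+\sigma_{3,e_3}$ modulo $2$, flipped independently with probability $1/4$, for a hidden uniform assignment $\sigma$. In the \emph{null} case the bits are independent and uniform.

\begin{hypothesis}\label{hyp:xor}
For every $\alpha>0$ and $m=\lceil D^{3/2-\alpha}\rceil$, no randomized polynomial-time algorithm distinguishes the planted case from the null case with advantage $1/4$ for all large $D$.
\end{hypothesis}

This is the distinguishing form of assumptions that go back to Feige~\cite{Feige} and Alekhnovich~\cite{Alekhnovich}. It is supported by sum-of-squares and statistical-query lower bounds~\cite{Schoenebeck,FPV18}. The tripartite form above follows from the usual one: split the variables into three equal groups, and keep the constant fraction of equations that meet all three.

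\begin{proof}[Proof of Theorem~\ref{thm:comp}]
Suppose such a tester exists. We may assume $\alpha\le1/7$. Use the construction with $d=3$ and $s=2k^{12/7-\alpha}$. As a function of $k$, the ratio $k/L$ tends to infinity, and it changes by a factor $1+o(1)$ from one $k$ to the next. So for every large $D$ we can find $k$ with $LD\in[k/8,k/4]$, and then $D=k^{2/7+\alpha-o(1)}$. Given a noisy $3$-XOR instance with $m=\lceil D^{3/2-\alpha}\rceil\ge k^{3/7}$ equations, we will simulate the folded sample.

Call a tile \emph{double} if it has exactly two points. We have three estimates:
\begin{itemize}
\item The expected number of tiles with three or more points is at most $N^3\mu^3=O(s^3/k^6)=o(1)$.
\item The expected number of double tiles is at most $N^3\mu^2=O(k^{3/7-2\alpha})=o(m)$.
\item The expected number of pairs of double tiles in a common block is at most $(N^3\mu^2)^2/D^3=o(1)$.
\end{itemize}
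Up to an error $o(1)$, we may therefore condition on all counts being at most two, draw the number $m'$ of double tiles from its binomial law, and choose their positions independently and uniformly. With probability $1-o(1)$, we have $m'\le m$ and the chosen blocks are distinct. Use the triples of the first $m'$ equations as these blocks, and choose a uniform tile in each. The other tiles, and the region outside the tiles, can be sampled without knowing any label.

It remains to fill the double tiles. In a block with label $\lambda$, the two points $(x,x')$ have density
\[
\psi_\lambda(x,x')=1+\E[g(x)g(x')]\in[\tfrac34,\tfrac54]
\]
with respect to a uniform pair in the tile, where the expectation is over $\xi$ and $z$. If the corresponding equation carries the bit $y$, draw the pair from
\[
\psi'_y=\tfrac32\psi_y-\tfrac12\psi_{1-y}.
\]
This function is positive and has mean one, so it is a density. It satisfies
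\[
\tfrac34\psi'_\lambda+\tfrac14\psi'_{1-\lambda}=\psi_\lambda.
\]
In the planted case, $y$ is the \yes-label flipped with probability $1/4$. In the null case, $y$ is distributed as an independent uniform label flipped in the same way. So the two cases produce, up to $o(1)$, the folded sample of a \yes-instance and of a \no-instance respectively.

Unfold at random, shuffle the points, and run the tester on the first $s/2$ of them. By Lemmas~\ref{lem:yes}, \ref{lem:no} and~\ref{lem:fold}, this distinguishes planted from null with advantage $1/3-o(1)$. Every step can be carried out to sufficient precision in time polynomial in $k$, and hence in $D$. This contradicts Hypothesis~\ref{hyp:xor}.
\end{proof}

\end{document}
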